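\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
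\newcommand{\sP}{\mathscr P}
\newcommand{\Xss}{\mathcal X^{\rm ss}}
\newcommand{\Ovir}{\mathcal O^{\rm vir}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Level--rank duality for quantized vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the K\"ahler quantization, at an arbitrary level $m$, of moduli spaces of ${\rm U}(r)$ vortices with $N$ Higgs fields on a compact Riemann surface. The quantum Hilbert space is identified with the dual of a space of fermions coupled to ${\rm SU}(m)$ Chern--Simons theory. For $r=N=m=1$ this is a theorem of Eriksson and Rom\~ao. At level one the fermions are free if $N\le r$, and obey an additional exclusion rule if $N>r$. The result holds in all degrees when $N=1$ or the genus is zero, and in all but an explicit finite range of degrees otherwise. In the remaining range we prove it in the semiclassical limit, and we show that at each fixed level it can fail.
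\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the particle content of the Hilbert spaces obtained by quantizing vortex moduli on a compact Riemann surface $\Sigma$ of genus $g$. For vortices in a line bundle of degree $d$, the phase space is the symmetric product $S^d\Sigma$. Eriksson and Rom\~ao~\cite{ER} constructed its prequantum bundles $\sL$ as determinants of cohomology, and proved that
\begin{equation}\label{ER}
H^0(S^d\Sigma,\sL)\cong\bigwedge\nolimits^d H^0(\Sigma,Q\otimes K^{1/2}).
\end{equation}
Here $K$ is the canonical bundle, and $Q$ is a line bundle whose degree $k$ measures the area of $\Sigma$ in units of the area of one vortex. In other words, these vortices quantize as free fermions.

We shall let three further integers vary: the rank $r$ of the gauge group ${\rm U}(r)$, the number $N$ of Higgs fields, and the level $m=1/\hbar$. The moduli space $\cM$ is then a space of semistable pairs. It is usually singular, and its complex structure changes with $k$. The counterpart of (\ref{ER}) turns out to be
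\begin{equation}\label{main}
H^0(\cM,\sL)^\vee\cong H^0\Big(\cS^\circ,\;\Theta^{r-N}\otimes\bigwedge\nolimits^{q}\big(\CC^N\otimes H^0(\Sigma,F)\big)^\vee\Big),
\end{equation}
with $q=m(d-(r-N)k)$. On the right, $F$ ranges over the stack $\cS^\circ$ of nonspecial bundles of rank $m$ with a fixed determinant (a single point if $m=1$), and $\Theta$ is the theta bundle. Our results are as follows.

\begin{itemize}
\item[(i)] Theorem~\ref{thmmain} describes the quantum Hilbert space, at every level, under any one of the hypotheses
\begin{itemize}
\item[(a)] $N\le r$ and $d<(r-N+1)k$;
\item[(b)] $N\le r$ and $d\ge r(g-1)+N$;
\item[(c)] $N>r$ and $d>r(g-1)+Nrg$.
\end{itemize}
The answer is (\ref{main}), with one correction: if $m=1$ and $N>r$, one must keep only the wavefunctions that vanish when $r+1$ holes meet. The hypotheses impose no restriction if $N=1$ or $g=0$. For given $r,N,g$, they omit finitely many degrees.
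\item[(ii)] Theorem~\ref{thmsmall} addresses the question of whether the hypotheses can be dropped. For any given phase space, (\ref{main}) holds once $\sL$ is replaced by a large power. On the other hand, for any given level there are phase spaces for which it is false.
\end{itemize}

Let us place these statements among earlier ones. When $N=r$ and $d<k$, the space $\cM$ is a Quot scheme of finite-length quotients. At level one, (\ref{main}) is then contained in a theorem of Marian and Negu\c{t}~\cite{MN}, who compute all cohomology groups and so refine a formula of Oprea and Sinha~\cite{OS}. The case $q=0$, in which $\cM$ is a moduli space of bundles, is the strange duality of Belkale~\cite{Bel} and Marian--Oprea~\cite{MO}. Dimensions at higher level were computed by Thaddeus~\cite{Tha} for $r=2$, $N=1$ and fixed determinant, and by Klevtsov and Zvonkine~\cite{KZ} for $r=N=1$. For tautological bundles on Quot schemes of $\mathbb P^1$, see~\cite{GLS}. Walton~\cite{Wal} computed the index of $\sL$, rigorously for $r=1$ and by formal localisation in general. He conjectured that (\ref{ER}) extends to $N=r$ (at what he calls level $N$; in our normalisation free fermions occur at $m=1$), and that the index is the true dimension at large area. The shape of (\ref{main}) is suggested by the bosonization dualities proposed in physics between ${\rm U}(r)_m$ with scalars and ${\rm SU}(m)$ with fermions~\cite{Aha,HS}. Their nonrelativistic version, and the related matrix model for vortices on the plane, are studied in~\cite{RTT,DTT,HLYZ}. Apart from the cases just listed, we know of no earlier proof of (\ref{main}).

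The two main results that we import are Oudompheng's level--rank duality for parabolic bundles~\cite{Oud} and Teleman's Borel--Weil--Bott theorem~\cite{TelBWB}. A wavesection is a polynomial of some degree $p$ in the Higgs fields, so it can be described through conformal blocks with $p$ insertions that move on $\Sigma$ and may collide. We use Teleman's theorem to show that these blocks form a sheaf on $\Sigma^p$ which is reflexive for $m\ge2$. This allows level--rank duality to be extended across all the diagonals. The rest of the work consists in passing from all fields to the semistable ones.

The paper is organised as follows. Section~\ref{sec:vortices} introduces the moduli spaces and establishes the geometric facts we need. Section~\ref{sec:coh} contains the cohomological estimates, and Section~\ref{sec:diag} the duality along the diagonals. The main theorem is stated and proved in Section~\ref{sec:main}. In Section~\ref{sec:small} we turn to the degrees that it leaves out.

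\section{Vortices in vector bundles}\label{sec:vortices}

For sheaves on $\Sigma$ we write $R\Gamma(A)=R\Gamma(\Sigma,A)$, $\lambda(A)=\det R\Gamma(A)$ and $[A,B]=R\Hom(A,B)$. The Euler characteristic of $[A,B]$ is $\chi(A,B)$, and $\mu$ denotes the slope. The \emph{slopes} of a bundle are those of its Harder--Narasimhan factors. Bundles and complexes on moduli stacks are named after their fibres. Constant lines are ignored, so our isomorphisms are natural up to a scalar.

\subsection{The equations and their moduli}

Fix an area form $\omega_\Sigma$, a constant $\tau>0$, integers $r,N\ge1$, and a Hermitian bundle $E\to\Sigma$ of rank $r$ and degree $d$. A vortex consists of a unitary connection $A$ and sections $\phi_1,\dots,\phi_N$ of $E$ such that
\[
\bar\partial_A\phi_i=0,\qquad F_A+\tfrac12\Big(\sum\nolimits_i\phi_i\otimes\phi_i^*-\tau\Big)\omega_\Sigma=0 .
\]
Put $k=\frac{\tau}{4\pi}{\rm Vol}(\Sigma)$. Solutions with $\phi\ne0$ can exist only if
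\[
0\le d<rk,
\]
and we assume this throughout.

Let $\cB$ be the stack of holomorphic bundles of rank $r$ and degree $d$, and $\cX$ the stack of pairs $(E,\phi\colon\OO^N\to E)$ with $E\in\cB$. The open substack $\Xss$ of \emph{semistable} pairs is defined by the conditions
\begin{equation}\label{ss}
\begin{aligned}
\deg E'&\le k\rk E'&&\text{for all subsheaves }E'\subset E,\\
\deg G&\ge k\rk G&&\text{for all quotients }G\text{ of }\coker\phi .
\end{aligned}
\end{equation}
Gauge classes of vortices correspond to polystable pairs~\cite{Bra,BDW}. The conditions (\ref{ss}) say that $E^\vee\to\OO^N$ is a semistable framed module with parameter $rk-d$. By~\cite{HL}, the stack $\Xss$ therefore has a projective good moduli space $\cM$, constructed as a GIT quotient.

\subsection{The quantum Hilbert spaces}

Fix a level $m\ge1$ such that $mk$ is an integer, a line bundle $Q$ of degree $mk$, and a spin structure on $\Sigma$. Set
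\[
\Lambda=Q\otimes K^{m/2},\qquad p=m(rk-d),\qquad q=mNk-p .
\]
Let $\cS$ be the stack of rank $m$ bundles $F$ with an isomorphism $\det F\cong\Lambda$, and let $\Theta=\lambda(F)^{-1}$. Note that $\chi(F)=mk$ and $\chi(E,F)=p$, and that $\cS$ is a point if $m=1$. Deligne's isomorphism~\cite{Del}
\[
\lambda(A\otimes B)\cong\lambda(A)^{\rk B}\otimes\lambda(B)^{\rk A}\otimes\langle\det A,\det B\rangle
\]
shows that on $\cB\times\cS$ we have
\begin{equation}\label{split}
\lambda(E^\vee\otimes F)^{-1}\cong\sL\boxtimes\Theta^r,\qquad
\sL=\lambda(E)^{-m}\otimes\langle\det E,Q\otimes K^{-m/2}\rangle .
\end{equation}
For $r=N=m=1$, this $\sL$ is the prequantum bundle of~\cite{ER}. For the prequantization of the $L^2$-form by determinants in higher rank, see~\cite{BR,DP}; only the holomorphic structure will matter here.

The automorphisms of a polystable pair act only on summands $G$ of slope $k$. These have $\chi(G,F)=0$, so $\sL$ descends to $\cM$. It is ample there. Indeed, the GIT polarisation of~\cite{HL} is $\lambda(E^\vee\otimes\xi)^{-1}$ for a $K$-theory class $\xi$ of positive rank with $\chi(\xi)=k\rk\xi$, which is numerically a positive multiple of $\sL$.

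\begin{definition}
The \emph{quantum Hilbert space} is
\[
\cH=H^0(\cM,\sL)=H^0(\Xss,\sL).
\]
Let $\cS^\circ\subset\cS$ be the locus $H^1(F)=0$ if $m\ge2$, and let $\cS^\circ=\cS$ if $m=1$. The \emph{fermionic space} is
\[
\cF=H^0\Big(\cS^\circ,\Theta^{r-N}\otimes\bigwedge\nolimits^q(\CC^N\otimes H^0(F))^\vee\Big).
\]
\end{definition}

\subsection{Dimension estimates}

Let $\cB^+\subset\cB$ be the quasi-compact open substack of bundles with nonnegative slopes, and $\cX^+$ its preimage in $\cX$. A semistable quotient of $E$ of negative slope kills $\phi$, so $\Xss\subset\cX^+$. For $N\le r$, let $\cY\subset\cX$ be the open substack where $\phi$ is injective as a map of sheaves. Write $\chi=\chi(E)=d-r(g-1)$ and $\delta=\dim\cB+N\chi$.

Locally on $\cB$, we can choose an effective divisor $D$ with $H^1(E(D))=0$. Then $\cX$ is cut out of the total space of $H^0(E(D))^N$ by a section of the bundle $H^0(E(D)|_D)^N$. So all its components have dimension at least $\delta$. The Koszul complex of this section pushes forward to $\Sym(\CC^N\otimes R\Gamma(E)^\vee)$. Scalar automorphisms of $E$ act on $\sL$ with weight $p$, so after twisting by $\sL$ only the summand
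\[
\sK=\sL\otimes\Sym^p(\CC^N\otimes R\Gamma(E)^\vee)
\]
can have cohomology. For every open $\cU\subset\cB$ we obtain maps
\begin{equation}\label{koszul}
H^i(\cU,\sK)\longrightarrow H^i(\cX|_\cU,\sL).
\end{equation}
If $\dim\cX|_\cU=\delta$, then $\cX|_\cU$ is a local complete intersection and these maps are isomorphisms.

\begin{lemma}\label{special}
In the stack of bundles $V$ of rank $n$ with given $\chi(V)\ge0$, the locus $H^1(V)\ne0$ has codimension at least $\chi(V)+1$. If $n\ge2$, the same is true with fixed determinant.
\end{lemma}

\begin{proof}
Consider nonzero maps $V\to K$ with kernel $V'$ and image $K(-D)$, where $\deg D=b$. Choosing $D$, $V'$ and the extension, we see that they form a stack of dimension
\[
b-\chi(V,V')=-\chi(V,V)-\chi(V)-(n-1)b .
\]
The nonempty fibres over the stack of bundles have dimension at least one, and that stack has dimension $-\chi(V,V)$. If $n\ge2$, fixing $\det V$ amounts to fixing $\det V'$, and lowers both dimensions by $g-1$.
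\end{proof}

\begin{lemma}\label{normal}
\begin{itemize}
\item[(1)] For $N\le r$, the stack $\cY$ is smooth and irreducible of dimension $\delta$. In case {\rm(a)} it contains $\Xss$.
\item[(2)] In case {\rm(b)}, with $(d,N)\ne(0,r)$, the stack $\cX$ is normal and irreducible of dimension $\delta$. If $\chi>N$, then $\cX\setminus\cY$ has codimension at least two.
\item[(3)] In case {\rm(c)}, the stack $\cX^+$ is normal and irreducible of dimension $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Taking $G=\coker\phi$ exhibits $\cY$ as an open substack of the vector bundle stack $[G,\OO^N][1]$ over the stack of coherent sheaves of rank $r-N$ and degree $d$. The latter is smooth and irreducible, and $\dim\cY=-\chi(G,E)=\delta$. If $\phi$ is not injective, its cokernel has rank at least $r-N+1$ and degree at most $d$. In case (a) this violates (\ref{ss}).

(2) Suppose that the image $I=\OO^N/J$ of $\phi$ has rank $j<N$ and degree $e\ge0$. Put $\epsilon=1$ if $ge>0$, and $\epsilon=0$ otherwise. A nonzero globally generated bundle $V$ is an extension of $\det V$ by a trivial bundle, so $h^0(V)\le\rk V-1+h^0(\det V)$. Taking $V=J^\vee\otimes I$, we find that the Quot scheme of such $I$ has dimension at most $Ne+j(N-j)-\epsilon$. The choice of $E/I$ and of the extension adds $-\chi(E/I,E)=\dim\cB+j\chi-re$. Hence the dimension of this stratum falls short of $\delta$ by at least
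\[
(N-j)(\chi-j)+(r-N)e+\epsilon .
\]
This number is positive, since $\chi\ge N$. Thus $\cY$ is dense and $\cX$ is a local complete intersection. As $(d,N)\ne(0,r)$, the number can equal one only if $\chi=N$, $j=N-1$ and $e=0$. That stratum is irreducible. It contains points with $H^1(E)=0$: take such a point of $\cY$ and replace $\phi_N$ by zero. At these points $\cX$ is smooth. So $\cX$ is regular in codimension one, hence normal.

(3) For $E\in\cB^+$, the subsheaf generated by global sections has degree at most $d$. Hence $h^0(E)\le d+r$, that is, $h^1(E)\le rg$. By Lemma~\ref{special}, the part of $\cX^+$ where $H^1(E)\ne0$ has dimension at most $\delta-(\chi+1)+Nrg\le\delta-2$. The rest is a vector bundle over an open substack of $\cB$, and we conclude as before.
\end{proof}

\subsection{Extension across the unstable locus}

The next lemma rests on a comparison of lattices in the spirit of Langton~\cite{Lan}.

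\begin{lemma}\label{extend}
Let $\cX'\subset\cX$ be a normal irreducible open substack containing $\Xss\ne\emptyset$. Then the restriction $H^0(\cX',\sL)\to\cH$ is an isomorphism.
\end{lemma}

\begin{proof}
Injectivity is clear. If $\sigma\in\cH$ does not extend, it has a pole along a divisor. There is then a family $(E_0,\phi)$ over $\CC[[t]]$, with semistable generic fibre, along which $\sigma$ has a pole. Since $\cM$ is a projective GIT quotient, after a finite base change the generic fibre has another model $(E_1,\phi)$ with semistable special fibre. Let $\sL_0,\sL_1$ be the corresponding lattices in the generic fibre of $\sL$. We have $\sigma\in\sL_1$, so the inclusion $\sL_1\subset\sL_0$ will give a contradiction.

By Serre duality, $\sL=\lambda(E\otimes F^\vee\otimes K)^{-1}$ for any fixed $F\in\cS$. For a sheaf $T$ killed by a power of $t$, put $\varepsilon(T)=\chi(T\otimes F^\vee\otimes K)$. If $tT=0$, this is $m(\deg T-k\rk T)$. Setting $T_i=E_i/(E_0\cap E_1)$, we have
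\[
\sL_1=t^{\varepsilon(T_1)-\varepsilon(T_0)}\sL_0 .
\]
Each $t^jT_1/t^{j+1}T_1$ is a quotient of $E_1/tE_1$ that kills $\phi$, so $\varepsilon(T_1)\ge0$ by (\ref{ss}). The sheaf $T_0$ embeds in $E_1[t^{-1}]/E_1$. It therefore has a filtration whose graded pieces are subsheaves of $E_1/tE_1$, and $\varepsilon(T_0)\le0$.
\end{proof}

\section{Cohomology on stacks of bundles}\label{sec:coh}

\subsection{Strata and weights}

We recall a method from~\cite{TelQ,TW}; see also~\cite{HLe}. Let $\cZ$ be a smooth, quasi-compact, locally closed substack of codimension $c$ in a smooth stack of bundles or pairs. Suppose that $\cZ$ consists of all extensions
\[
0\to E'\to E\to G\to0
\]
over a stack $\cZ_0$ of split objects $E'\oplus G$. The word \emph{weight} will refer to the scalar automorphisms of $G$. We assume that the normal bundle $\sN$ comes from $\cZ_0$ and has weight one. The basic example is a stratum on which $E'$ is a step of the Harder--Narasimhan filtration; then $\sN=[E',G][1]$ and $c=-\chi(E',G)$.

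Let $\sP$ be a perfect complex. Filter its local cohomology by the order of the pole, and push forward along the vector bundle stack $[G,E'][1]$. This shows that $R\Gamma_\cZ(\sP)$ is obtained by extensions and a filtered colimit from the complexes
\begin{equation}\label{pieces}
R\Gamma\big(\cZ_0,\ \sP|_{\cZ_0}\otimes\det\sN[-c]\otimes\Sym^u\sN\otimes\Sym^v([G,E']^\vee[-1])\big),\qquad u,v\ge0.
\end{equation}
The last three factors have total weight $c+u+v$, and only weight zero contributes. In particular, $R\Gamma_\cZ(\sP)=0$ if all weights of $\sP|_{\cZ_0}$ exceed $-c$.

Let $\Bun$ denote the stack of rank $n$ bundles $E$ of a fixed degree, or with a fixed determinant. Consider the tensor product of $\lambda(E^\vee\otimes A)^{-1}$ with finitely many factors $E_x^\vee$ and $R\Gamma(E\otimes V)^\vee$. Here the points $x$ and the bundles $A,V$ are parametrised by a smooth variety $T$, and $A=0$ is allowed. The following is the finiteness theorem of~\cite{TW}, with parameters.

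\begin{lemma}\label{finite}
The derived direct image of such a complex under $\Bun\times T\to T$ is perfect and commutes with base change. It can be computed on a quasi-compact open substack of $\Bun$.
\end{lemma}

\begin{proof}
In fixed degree, stratify by the type of the last Harder--Narasimhan quotient $G$. As $\mu(G)\to-\infty$, the weights stay bounded below while $c\to\infty$. So we may restrict, compatibly with base change, to the bundles whose slopes exceed a fixed bound. On such a stack every perfect complex has perfect direct image. For the semistable stratum this holds because it has a projective good moduli space. Each of the finitely many other strata gives finitely many terms (\ref{pieces}) of weight zero, to which induction on the rank applies.

The stack with fixed determinant is the $\CC^*$-torsor of $\det E_x$ over a fibre of the determinant map to $\Pic(\Sigma)$. This case reduces to the previous one on tensoring with the structure sheaf of that fibre and with a power of $\det E_x$.
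\end{proof}

\subsection{Colliding insertions}

Fix $l\ge0$. For a partition $\nu$ with at most $n$ rows, let $\mathbb S^\nu$ be the Schur functor and put $z_i=\nu_i+n-i$. Call $\nu$ \emph{regular} if $z_1,\dots,z_n$ are distinct modulo $l+n$, and in that case set
\[
\ell(\nu)=\sum_{i<j}\Big\lfloor\frac{z_i-z_j}{l+n}\Big\rfloor .
\]

\begin{theorem}[Teleman~\cite{TelBWB}]\label{BWB}
Let $y_j\in\Sigma$ be distinct points. On the stack of ${\rm SL}_n$-bundles, the cohomology of $\lambda(E)^{-l}\otimes\bigotimes_j\mathbb S^{\nu^j}E_{y_j}^\vee$ vanishes unless all the $\nu^j$ are regular. If they are, it is concentrated in degree $\sum_j\ell(\nu^j)$.
\end{theorem}

The same statement holds for any fixed determinant. After twisting, we may take this to be $\OO(-by_0)$, with $0\le b<n$ and $y_0$ a new point. The stack of modifications $E\subset E_0\subset E(y_0)$ with $E_0/E$ of length $b$ is a Grassmann bundle over the stack of the $E$ and over that of the $E_0$. Passing through it adds a rectangular partition of width $l$ at $y_0$, which is regular with $\ell=0$.

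The statement also holds in fixed degree, with $\lambda(E)^{-l}$ replaced by $\lambda(E^\vee\otimes A)^{-1}$ for a bundle $A$ of rank $l\ge1$. To see this, pull back along the tensor product map from the product of a fixed-determinant stack with $\Jac(\Sigma)$. This map is a $\CC^*$-torsor over a finite \'etale cover, so it is injective on cohomology. The pull-back is the external product of the bundle already treated with an ample line bundle on $\Jac(\Sigma)$.

\begin{proposition}\label{sheaf}
Let $A$ have rank $l$, with $l\ge1$ unless the determinant is fixed. For $b\ge0$, let $\sA$ be the derived dual of the derived direct image of $\lambda(E^\vee\otimes A)^{-1}\otimes(E^\vee)^{\boxtimes b}$ under $\Bun\times\Sigma^b\to\Sigma^b$. Then $\sA$ is a coherent sheaf in degree zero. It is torsion free if $l\ge1$, reflexive if $l\ge2$, and locally free where no $l+2$ points coincide. For bundles $V_1,\dots,V_b$ on $\Sigma$, there are isomorphisms
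\begin{equation}\label{serre}
H^i\Big(\Bun,\lambda(E^\vee\otimes A)^{-1}\otimes\bigotimes_jR\Gamma(E\otimes V_j)^\vee\Big)^\vee
\cong H^{-i}(\Sigma^b,\sA\otimes(V_1\boxtimes\dots\boxtimes V_b)),
\end{equation}
compatible with permutations. In particular, these groups vanish for $i>0$.
\end{proposition}

\begin{proof}
Let $\nu$ be regular, and fix $i$. The sum $\sum_{j>i}\lfloor(z_i-z_j)/(l+n)\rfloor$ counts the numbers $z_j+t(l+n)<z_i$ with $t\ge1$. These are distinct integers in $[l+n,z_i)$, so there are at most $\max(0,\nu_i-i-l)$ of them. Therefore
\[
\ell(\nu)\le\max(0,|\nu|-1-l).
\]
A point of $\Sigma^b$ with multiplicities $n_j$ lies on a diagonal stratum of codimension $c=\sum(n_j-1)$. By Lemma~\ref{finite} and Theorem~\ref{BWB}, the derived fibre of $\sA$ at this point lies in degrees $[-\ell,0]$, where
\[
\ell=\sum\nolimits_j\max(0,n_j-1-l)\le\max(0,c-l).
\]
Hence, over the local ring at any point of codimension $c'$, the complex $\sA$ is represented by free modules in degrees $[-\max(0,c'-l),0]$.

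The acyclicity lemma~\cite{PS} says that a free complex in degrees $[-c',0]$ over a regular local ring of dimension $c'$ is exact in negative degrees as soon as its cohomology there has finite length. Applying it at a generic point of the support of the negative cohomology, we see that this support is empty. The Auslander--Buchsbaum formula now gives ${\rm depth}\,\sA\ge\min(l,c')$, and the stated properties of $\sA$ follow.

Finally, $R\Gamma(E\otimes V)^\vee=R\Gamma(E^\vee\otimes V^\vee\otimes K)[1]$. Thus (\ref{serre}) follows from the K\"unneth formula and Serre duality on $\Sigma^b$.
\end{proof}

\subsection{Removing negative slopes}

When $N$ is large, the weights of $\sK$ along very unstable strata need not exceed $-c$. We shall bound the cohomological degree of these contributions instead. The bookkeeping is modelled on Zagier's inversion of the Harder--Narasimhan recursion~\cite{Zag}.

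\begin{proposition}\label{negative}
If $mk\ge(r-1)g$, then $H^i(\cB,\sK)\to H^i(\cB^+,\sK)$ is an isomorphism for all $i\ge0$.
\end{proposition}

\begin{proof}
For arbitrary bundles $A,G$, set
\[
\mathsf T(A,G)=\lambda(A^\vee\otimes G)^{-1}[\chi(A,G)]\otimes\Sym([A,G][1])\otimes\Sym([G,A]^\vee[-1]).
\]
On a Harder--Narasimhan stratum, $\mathsf T(E',G)$ is the factor that accompanies $\sP$ in (\ref{pieces}). In each argument, $\mathsf T$ turns direct sums into tensor products.

Choose $b\ge1$, slopes $0>\mu_1\ge\dots\ge\mu_b$, and ranks $a_i\ge 1$ with sum $a<r$. Let $\cU$ be the product of the stacks of semistable bundles $G_i$ with these invariants, and put $G=\bigoplus G_i$. Let $\cB'$ be the stack of \emph{all} bundles $E'$ of rank $r-a$ and degree $d-\deg G>0$. By a \emph{piece} we mean a summand, with all symmetric degrees fixed, of the complex
\[
\sK|_{E'\oplus G}\otimes\mathsf T(E',G)\otimes\bigotimes_{i<j}\mathsf T(G_j,G_i)
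\]
on $\cB'\times\cU$.

\emph{Step 1. The cohomology of a piece on $\cB'\times\cU$ lies in negative degrees.}
Suppose that the piece takes $t$ factors $R\Gamma(G)^\vee$ from $\sK$, and has symmetric degrees $u,v$ in $\mathsf T(E',G)$. Put $c=-\chi(E',G)$ and $w=\chi(G,F)=m(ak-\deg G)$. Scaling all the $G_i$ together, we see that the cohomology vanishes unless
\[
t=w+c+u+v .
\]
We now bound the degree contributed by each factor.
\begin{itemize}
\item Apart from a shift $[-c-v]$, the factors involving $E'$ form a summand of a complex as in (\ref{serre}), with $A=F\oplus G$ and with each $V_j$ equal to $\OO^N$, $G^\vee\otimes K$ or $G^\vee$. Their direct image on $\cU$ thus lies in degrees $\le c+v$.
\item Since $H^0(G)=0$, the factors $R\Gamma(G)^\vee$ together lie in degree $-t$.
\item For $i<j$, semistability and $\mu_i\ge\mu_j$ give $-\chi(G_j,G_i)\le a_ia_j(g-1)$ and $\dim\Hom(G_i,G_j)\le a_ia_j$. The space $\Hom(G_i,G_j)^\vee$ enters $\mathsf T(G_j,G_i)$ in degree one, hence through exterior powers. So $\mathsf T(G_j,G_i)$ lies in degrees $\le ga_ia_j$.
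\item The good moduli space of $\cU$ has dimension at most $g\sum a_i^2$.
\end{itemize}
The total is at most $c+v-t+ga^2\le ga^2-w$. This is negative, because $w>mak\ge a(r-1)g\ge ga^2$.

\emph{Step 2. The same holds on $\cB'_{>\mu_b}\times\cU$, where all slopes of $E'$ exceed $\mu_b$.}
We use induction on the rank of $E'$. By Step~1, it is enough to show that the cohomology with supports in the complement lies in negative degrees. Stratify the complement by the type of the last Harder--Narasimhan quotient $G_{b+1}$ of $E'$, so that $\mu_{b+1}\le\mu_b$. The kernel of $E'\to G_{b+1}$ is nonzero for reasons of degree, and ranges over the bundles whose slopes exceed $\mu_{b+1}$. By the multiplicativity of $\mathsf T$, the terms (\ref{pieces}) are given by pieces for the sequence $G_1,\dots,G_{b+1}$. The induction hypothesis applies to them. Only finitely many strata affect any given degree, because their codimensions tend to infinity.

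Finally, stratify $\cB\setminus\cB^+$ in the same way. Step~2 with $b=1$ shows that the cohomology of $\sK$ with supports in $\cB\setminus\cB^+$ lies in negative degrees.
\end{proof}

\subsection{Removing unstable pairs}

Fix an effective divisor $B$ of degree $2g$, so that $H^1(E(B))=0$ on $\cB^+$. Let $\widetilde\cX\to\cB^+$ be the total space of $H^0(E(B))^N$, and let $\Ovir$ be the Koszul complex of $\cX^+\subset\widetilde\cX$. It has length $2gNr$, and its cohomology sheaves are coherent sheaves on $\cX^+$.

\begin{proposition}\label{weights}
Suppose that $m(ak-e)>2gNr$ for all integers $1\le a\le r$ and $0\le e\le d$ with $e<ak$. Then $R\Gamma(\cB^+,\sK)\cong R\Gamma(\Xss,\Ovir\otimes\sL)$.
\end{proposition}

\begin{proof}
The left-hand side is $R\Gamma(\widetilde\cX,\Ovir\otimes\sL)$. We remove finitely many strata without changing it.

First take the strata of $\cB^+$ on which the first Harder--Narasimhan step $E'$ has slope greater than $k$. There $\sL$ has weight $p-\chi(E',F)>p$, so all weights of $\sK$ are positive.

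We may now assume that the slopes of $E$ lie in $[0,k]$. A pair is then unstable exactly when the last Harder--Narasimhan quotient $G$ of $\coker\phi$ has slope less than $k$. Stratify by its rank $a$ and degree $e$. The same definition makes sense on $\widetilde\cX$, for maps $\phi\colon\OO(-B)^N\to E$. At a point of $\cX^+$, the kernel $E'$ of $E\to G$ has nonnegative slopes, since a semistable quotient of negative slope would kill $\phi$ and contradict the choice of $G$. In particular $0\le e\le d$.

It follows that, near $\cX^+$, the stratum is the stack of extensions over a smooth stack of objects $(E',\phi)\oplus G$. Its normal bundle is $[P,G][1]$, where $P$ is the cone of $\OO(-B)^N\to E'$. This is a vector bundle because $\Hom(P,G)=0=H^1(G(B))$, and it has weight one. The weights of $\Ovir\otimes\sL$ are at least $m(ak-e)-2gNr>0$. As $\Ovir$ is exact away from $\cX^+$, the local cohomology vanishes.
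\end{proof}

\section{Level--rank duality along the diagonals}\label{sec:diag}

\subsection{Slater determinants}

For any family of bundles $W$ on $\Sigma$ with $\chi(W)=p$, there is a canonical antisymmetric section $\kappa$ of $\lambda(W)^{-1}\otimes W^{\boxtimes p}$. To define it, represent $R\Gamma(W)$ locally by $\partial\colon H^0(W(D))\to H^0(W(D)|_D)$. Contraction with the maximal minors of $\partial$ gives a map $\lambda(W)\to\bigwedge^pH^0(W(D))$. Its image is killed by $\partial$ in each factor, so it has no poles along $D$, and it does not depend on $D$. If $H^1(W)=0$, then $\kappa$ is the Slater determinant of a basis of $H^0(W)$; otherwise it is zero.

We take $W=E^\vee\otimes F$. By (\ref{split}), $\kappa$ is a section of $(\sL\boxtimes\Theta^r)\otimes W^{\boxtimes p}$ on $\cB\times\cS\times\Sigma^p$. Over a configuration of distinct points $y_j$ with multiplicities $n_j$, it takes values in the tensor product of the spaces
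\[
\bigwedge\nolimits^{n_j}W_{y_j}=\bigoplus_{|\nu|=n_j}\mathbb S^\nu E_{y_j}^\vee\otimes\mathbb S^{\nu^T}F_{y_j}.
\]

\begin{theorem}[{Oudompheng~\cite[Theorem 4.10]{Oud}}]\label{SD}
Let the partitions $\nu^j$ have at most $r$ rows and $m$ columns, with $\sum|\nu^j|=p$. Then the corresponding component of $\kappa$ induces an isomorphism
\[
H^0\Big(\cB,\sL\otimes\bigotimes\nolimits_j\mathbb S^{\nu^j}E^\vee_{y_j}\Big)^\vee\cong
H^0\Big(\cS,\Theta^r\otimes\bigotimes\nolimits_j\mathbb S^{(\nu^j)^T}F_{y_j}\Big).
\]
\end{theorem}

In~\cite{Oud} this is stated for parabolic bundles, and the translation is the Borel--Weil theorem. Flags in $E_{y_j}$ and $F_{y_j}^\vee$ determine a subspace $U_j\subset W_{y_j}^\vee$ of shape $\nu^j$, whose determinant is a highest weight line. The pairing of $\kappa$ with $\bigotimes\det U_j$ is the canonical theta function of the kernel of $W\to\bigoplus U_j^\vee$. This kernel is Serre dual to the parabolic tensor product of $E$ and $F^\vee\otimes K$ used there.

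\subsection{The duality as an isomorphism of sheaves}

From now on, $\sA$ denotes the sheaf on $\Sigma^p$ that Proposition~\ref{sheaf} attaches to $\sL\otimes(E^\vee)^{\boxtimes p}$ on $\cB$. Let $\sA'$ be the one attached to $\Theta^r\otimes F^{\boxtimes p}$ on $\cS$, and let $\pi\colon\cS\times\Sigma^p\to\Sigma^p$ be the projection. By Lemma~\ref{finite} and the K\"unneth formula, $\kappa$ defines a map
\[
\kappa\colon\sA\longrightarrow\mathscr Hom(\sA',\OO)=\pi_*(\Theta^r\otimes F^{\boxtimes p}).
\]

\begin{proposition}\label{sheafSD}
If $m\ge2$, this map is an isomorphism. If $m=1$, it is an isomorphism onto $\mathscr I\otimes\Lambda^{\boxtimes p}$, where $\mathscr I$ is the radical ideal of the locus on which some $r+1$ points coincide.
\end{proposition}

\begin{proof}
Let $m\ge2$. Both sheaves are reflexive, so we may discard the locus where three points coincide, which has codimension two. On the rest, $\sA$ and $\sA'$ are locally free. Their fibres split according to partitions $\nu^j\in\{(1),(2),(1,1)\}$, and $\kappa$ respects this splitting. Theorem~\ref{SD} applies to each summand, unless $r=1$ and some $\nu^j=(1,1)$. In that case both summands vanish: we have $\bigwedge^2E^\vee=0$, and the partition $(2)$ is not regular for ${\rm SL}_m$ at level one.

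Let $m=1$. The map is generically bijective by Theorem~\ref{SD}, and $\sA$ is torsion free. So it identifies $\sA$ with $\mathscr J\otimes\Lambda^{\boxtimes p}$ for some ideal $\mathscr J$. Each fibre of $\sA$ is dual to a space of sections on the reduced stack $\cB$, and is therefore spanned by evaluations at points. By Nakayama's lemma, $\mathscr J$ is generated by the components of the sections $\kappa(E,\cdot)$ of $W^{\boxtimes p}$, as $E$ varies. Since $\bigwedge^{r+1}W_y=0$, we have $\mathscr J\subset\mathscr I$.

For the converse we use a theorem of Li and Li~\cite{LL}. Consider the ideal of polynomials that vanish whenever $r+1$ variables are equal. The theorem says that it is generated by the products $\prod(x_i-x_{i'})$ over pairs $i<i'$ of equal colour, for all colourings of the variables by $r$ colours. Near a point $x\in\Sigma^p$, the ideal $\mathscr I$ is the intersection of such ideals, one for each cluster of equal coordinates of $x$. They involve disjoint sets of variables, so the intersection is the product. Hence $\mathscr I_x$ is generated by the products over pairs with the same colour and in the same cluster.

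Given a colouring, let $Y_c$ be the divisor formed by the coordinates of $x$ of colour $c$. Choose a line bundle $M$ with $R\Gamma(M)=0$, and take $E$ such that $W=\bigoplus_{c=1}^rM(Y_c)$. The component of $\kappa$ indexed by the colouring is the product of the Slater determinants of the spaces $H^0(M(Y_c))$. Each restriction $H^0(M(Y_c))\to H^0(M(Y_c)|_{Y_c})$ is bijective. So this component is the required generator times a unit at $x$.
\end{proof}

Define the \emph{space of holes} $\cG$ as the space of antisymmetric sections in
\[
H^0\big(\cS\times\Sigma^p,\Theta^r\otimes(\CC^N\otimes F)^{\boxtimes p}\big),
\]
which for $m=1$ are also required to vanish when $r+1$ points coincide. Contracting $\kappa$ with $\phi$ at each of the $p$ points gives a section $\Psi$ of $\sL\otimes\cG$ on $\cX$.

\begin{corollary}\label{holes}
We have $H^0(\cB,\sK)\cong\cG^\vee$, and $H^i(\cB,\sK)=0$ for $i>0$. The resulting map $\cG^\vee\to H^0(\cX,\sL)$ is given at each point by pairing with $\Psi$. Moreover $\cG\cong\cF$ if $m\ge2$, and also if $m=1$, $N\le r$ and $H^1(\Lambda)=0$.
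\end{corollary}

\begin{proof}
Take $V_j=\OO^N$ in (\ref{serre}), pass to $\mathfrak S_p$-invariants, and apply Proposition~\ref{sheafSD}. Since $\kappa$ is antisymmetric, it sends invariant sections to antisymmetric ones. Under (\ref{serre}), evaluation at $(E,\phi)$ corresponds to restriction to $E$ followed by contraction with $\phi^{\boxtimes p}$. This is sent to $\Psi(E,\phi)$.

Where $H^1(F)=0$, the bundle $V=\CC^N\otimes H^0(F)$ has rank $p+q$ and determinant $\Theta^{-N}$. Hence $\Theta^r\otimes\bigwedge^pV\cong\Theta^{r-N}\otimes\bigwedge^qV^\vee$. For $m\ge2$, the complement of $\cS^\circ$ has codimension at least two by Lemma~\ref{special}, so $\cG\cong\cF$. For $m=1$ and $N\le r$, the vanishing condition is automatic, since $\bigwedge^{r+1}\CC^N=0$.
\end{proof}

\section{Wavesections as coloured multi-spinors}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{thmmain}
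Let $r,N,m\ge1$ and $g\ge0$. Assume that $\cM$ is nonempty, and that one of the following holds:
\begin{itemize}
\item[(a)] $N\le r$ and $d<(r-N+1)k$;
\item[(b)] $N\le r$ and $d\ge r(g-1)+N$;
\item[(c)] $N>r$ and $d>r(g-1)+Nrg$.
\end{itemize}
If $m\ge2$ or $N\le r$, there is a natural isomorphism $\cH\cong\cF^\vee$. In particular, for $m=1$ and $N\le r$,
\begin{equation}\label{levelone}
H^0(\cM,\sL)\cong\bigwedge\nolimits^{d-(r-N)k}\big(\CC^N\otimes H^0(\Sigma,Q\otimes K^{1/2})\big).
\end{equation}
If $m=1$ and $N>r$, then $\cH^\vee$ is the subspace of $\bigwedge^{p}(\CC^N\otimes H^0(\Sigma,Q\otimes K^{1/2}))\cong\cF$ consisting of the sections on $\Sigma^{p}$ that vanish whenever $r+1$ points coincide.
\end{theorem}

\begin{proof}[Proof in cases {\rm(b)} and {\rm(c)}]
Here $k>d/r>g-1$, so $H^1(\Lambda)=0$ if $m=1$. By Corollary~\ref{holes}, it is enough to prove that $H^0(\cB,\sK)\cong\cH$.

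In case (b) we may assume $(d,N)\ne(0,r)$, since that situation falls under (a). Then Lemma~\ref{normal}(2), the map (\ref{koszul}) and Lemma~\ref{extend} give
\begin{equation}\label{caseb}
H^0(\cB,\sK)\cong H^0(\cX,\sL)\cong\cH .
\end{equation}
Only the second isomorphism uses that $\cM$ is nonempty.

In case (c) we have $mk\ge(r-1)g$. Proposition~\ref{negative}, Lemma~\ref{normal}(3) and Lemma~\ref{extend} give
\[
H^0(\cB,\sK)\cong H^0(\cB^+,\sK)\cong H^0(\cX^+,\sL)\cong\cH .\qedhere
\]
\end{proof}

In case (a), the stack $\cX$ may have components of excess dimension. We shall enlarge the area while keeping the number $q$ of fermions fixed, and then descend.

\begin{proof}[Proof in case {\rm(a)}]
Put $s=r-N$. By (\ref{ss}) and (a), we have $0\le q<mk$. For an effective divisor $D$, let $\cY_D$ be the smooth irreducible stack of extensions
\[
0\to\OO(-D)^N\to E\to G\to0,
\]
where $G$ is coherent of rank $s$ and degree $d$, and $E$ is locally free. As in (\ref{split}), we have $\det[G,F]^{-1}\cong\sL\boxtimes\Theta^s$ for a line bundle $\sL$ on the stack of the sheaves $G$. On $\cY_0=\cY$ it agrees with our earlier $\sL$. Set
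\[
\cH_D=H^0(\cY_D,\sL),\qquad
\cF_D=H^0\Big(\cS^\circ,\Theta^s\otimes\bigwedge\nolimits^q(\CC^N\otimes H^0(F(D)))^\vee\Big).
\]
Then $\cF_0=\cF$, and $\cH_0=\cH$ by Lemmas~\ref{normal}(1) and~\ref{extend}.

The complex $[G,F]$ is locally a map of bundles $C^0\to C^1$ with $\rk C^1-\rk C^0=q$. Given $q$ elements of $\CC^N\otimes H^0(F(D))$, apply the connecting map to $\Ext^1(G,F)$, lift to $C^1$, and take the determinant of $C^0\oplus\CC^q\to C^1$. The result is a well-defined element of $\det[G,F]^{-1}$, and this gives a map
\[
\alpha_D\colon\cF_D^\vee\longrightarrow\cH_D .
\]
We shall prove that $\alpha_0$ is bijective.

\emph{Step 1. The map $\alpha_D$ is bijective if $\deg D$ is large.}
Twisting $E$ and $F$ by $\OO(D)$ identifies $\cY_D$ and $\cF_D$ with the objects $\cY$ and $\cF$ for the data
\[
(d+s\deg D,\ k+\deg D,\ \Lambda(mD)).
\]
For these data, $\alpha_D$ is the map defined by $\Psi$. Indeed, both constructions give zero unless $\Hom(G,F)=\Ext^1(E,F)=0$. In that case both give the Pl\"ucker vector of the exact sequence
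\[
0\to\Hom(E,F)\to\CC^N\otimes H^0(F(D))\to\Ext^1(G,F)\to0 .
\]
If $s\ge1$, the new data satisfy $\chi>N$. The claim then follows from Corollary~\ref{holes}, the first isomorphism in (\ref{caseb}), and Lemma~\ref{normal}(2). If $s=0$, then $\Xss=\cY$ for the new data, since all subsheaves of a generically generated bundle of degree $d$ have degree at most $d<k$. This stack has the expected dimension, so $\Ovir$ is its structure sheaf. Propositions~\ref{negative} and~\ref{weights} apply for large $\deg D$, and together with Corollary~\ref{holes} they give the claim.

\emph{Step 2. Transition maps.}
For $D\le D'$, push-out of extensions defines a map to $\cY_D$ on the open substack of $\cY_{D'}$ where $G$ is locally free along $D'-D$. It is dominant, since $\Ext^1(G,\OO(-D'))\to\Ext^1(G,\OO(-D))$ is onto for such $G$. We claim that sections of $\sL$ pull back to regular sections on all of $\cY_{D'}$. If $s\ge1$, this holds because the sheaves with torsion at a given point have codimension $s+1\ge2$, and $\cY_{D'}$ is smooth over the stack of sheaves. If $s=0$, push-out extends to the isomorphism $E\mapsto E(D'-D)$. The identification of line bundles then extends to the natural map $\det\Ext^1(G(D'-D),F)\to\det\Ext^1(G,F)$.

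We obtain a compatible system of injections $\cH_D\to\cH_{D'}$. The inclusions $H^0(F(D))\subset H^0(F(D'))$ give maps $\cF_D^\vee\to\cF_{D'}^\vee$. These two systems commute with the $\alpha_D$, by naturality of the connecting map.

\emph{Step 3. Descent.}
Let $\sA''$ be the sheaf on $\Sigma^q$ that Proposition~\ref{sheaf} attaches to $\Theta^s\otimes(F^\vee)^{\boxtimes q}$ on $\cS$. We claim that $\cF_D^\vee$ is, naturally in $D$, the antisymmetric part of
\[
H^0\big(\Sigma^q,\sA''\otimes(\CC^N\otimes\OO(D))^{\boxtimes q}\big).
\]
For $m=1$ this is clear, as $\sA''=\Lambda^{\boxtimes q}$. For $m\ge2$, the complex $(R\Gamma(F(D))^\vee)^{\otimes q}$ is locally free in degrees $[-q,0]$. By Lemma~\ref{special}, the complement of $\cS^\circ$ has codimension at least $mk+1\ge q+2$. So removing it does not change $H^0$, and the claim follows from (\ref{serre}).

Choose pairwise disjoint effective divisors $D_0,\dots,D_q$ of large degree. The canonical sections of the line bundles $\OO(D_i)^{\boxtimes q}$ have no common zero on $\Sigma^q$. Their Koszul complex is therefore locally split exact, and we get an exact sequence
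\[
0\to\cF_0^\vee\to\bigoplus_i\cF_{D_i}^\vee\to\bigoplus_{i<j}\cF_{D_i+D_j}^\vee .
\]
With Step~1, this shows that $\alpha_0$ is injective. Given $\sigma\in\cH_0$, its images in the spaces $\cH_{D_i}\cong\cF_{D_i}^\vee$ agree in $\cH_{D_i+D_j}\cong\cF^\vee_{D_i+D_j}$. They thus come from some $f\in\cF_0^\vee$. The difference $\sigma-\alpha_0(f)$ maps to zero in $\cH_{D_0}$, so it vanishes by Step~2.
\end{proof}

\subsection{First consequences}

\begin{example}
For $N=1$, hypothesis (a) is just the bound $d<rk$. So at level one, ${\rm U}(r)$ vortices with a single Higgs field always quantize as $d-(r-1)k$ free fermions. This holds in every genus and for every $Q$, special or not, and $r=1$ gives back (\ref{ER}). More generally, if $H^1(Q\otimes K^{1/2})=0$, the space (\ref{levelone}) has dimension $\binom{Nk}{rk-d}$.
\end{example}

\begin{example}
For $r=N=1$, the space $\cH$ consists of the Laughlin states of $d$ particles with exponent $m$ studied in~\cite{KZ}. For all $d<k$, the theorem identifies it with the dual of $H^0(\cS^\circ,\bigwedge^{md}H^0(F)^\vee)$. In particular, $\cH$ is spanned by the $md\times md$ determinants $\det(\psi_i(x_j))$, where $F\in\cS^\circ$ and $\psi_1,\dots,\psi_{md}\in H^0(F)$. Each vortex is thus a colour singlet of $m$ fermions, as in Jain's parton construction~\cite{Jai}.
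\end{example}

\begin{remark}
Suppose that $N=r$ or that (c) holds, so that $\Xss$ has the expected dimension. If $m(k-d)>2gNr$, then Propositions~\ref{negative} and~\ref{weights} and Corollary~\ref{holes} show that $H^i(\cM,\sL)=0$ for $i>0$. In this range the index of $\sL$ is the dimension of $\cH$, as expected in~\cite{Wal}.
\end{remark}

\begin{remark}
As in~\cite{ER}, our isomorphisms are isomorphisms of vector spaces. We make no assertion about the $L^2$ inner products.
\end{remark}

\section{On the remaining degrees}\label{sec:small}

One would like to have Theorem~\ref{thmmain} with no hypothesis on the degree. The next result shows that this statement is true semiclassically, but not in general.

\begin{theorem}\label{thmsmall}
\begin{itemize}
\item[(1)] Let $\Sigma,r,N,d,k,m,Q$ be arbitrary data as in Section~\ref{sec:vortices}. For all large integers $t$, we have $\cH\cong\cF^\vee$ after replacing $(m,Q)$ by $(tm,Q^t)$.
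\item[(2)] For every $m\ge1$, there are data of level $m$, with $r=1$ and $N=m+1$, for which $\dim\cH>\dim\cF$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The replacement changes $\sL$ into $\sL^t$, and leaves $\Xss$ and $\Ovir$ unchanged. For large $t$, Propositions~\ref{negative} and~\ref{weights} and Corollary~\ref{holes} give $\cF^\vee\cong H^0(\Xss,\Ovir\otimes\sL^t)$. The direct image under $\Xss\to\cM$ is exact and preserves coherence, and $\sL$ is ample on $\cM$. By Serre vanishing, the finitely many cohomology sheaves of $\Ovir\otimes\sL^t$ have no higher cohomology for large $t$. The last group is then $H^0(\Xss,\sL^t)$.

(2) Let $h$ be a large integer. Take a general curve of genus $g=Nh$, and put $d=g+N-1-h$ and $k=d+N/m$, so that $p=N$. By Brill--Noether theory~\cite[Chapter V]{ACGH}, the line bundles $E$ of degree $d$ with $h^0(E)\ge N$ form a finite set. They all have $h^0(E)=N$, and their number is
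\[
\beta=g!\prod_{i=0}^{N-1}\frac{i!}{(h+i)!}.
\]
By Stirling's formula, $\beta^{1/g}\to N=m+1$ as $h\to\infty$.

Let $\mathscr R$ be the degree zero cohomology sheaf of $R\Gamma(E)^\vee$. Its fibres are $H^0(E)^\vee$, and $\cX$ is the relative spectrum of $\Sym(\CC^N\otimes\mathscr R)$. The direct summand $\bigwedge^N\mathscr R$ of $\Sym^N(\CC^N\otimes\mathscr R)$ is supported at these $\beta$ bundles. For each of them, it gives a wavesection equal to $\phi_1\wedge\dots\wedge\phi_N\in\bigwedge^NH^0(E)$ over that bundle and to zero over the others. Hence $\dim\cH\ge\beta$.

If $m=1$, choose $\Lambda$ nonspecial. Then $\dim\cF=\binom{2k}{2}$, which is polynomial in $g$. If $m\ge2$, then Proposition~\ref{sheafSD} gives $\dim\cF\le N^ph^0(\sA\otimes\OO(B)^{\boxtimes p})$, where $\deg B=2g$. Use a Poincar\'e bundle normalised at a point of $\Sigma$, and let $\theta$ be the theta class of $\Pic^d(\Sigma)$. Then $c_1(\sL)=m\theta$, and the vector bundle $H^0(E(B))^\vee$ has Chern character $d+g+1+\theta$. By (\ref{serre}) and Riemann--Roch,
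\[
h^0(\sA\otimes\OO(B)^{\boxtimes p})=\int_{\Pic^d(\Sigma)}e^{m\theta}(d+g+1+\theta)^p\le m^g(d+2g+1)^p .
\]
In both cases $\dim\cF<\beta$ for large $h$.
\end{proof}

\begin{remark}
Some restriction is needed for $N\le r$ as well, at least if $\cM$ is given its reduced structure. Take $r=N=2$, $d=k=m=1$ and $g\ge2$, with $\Lambda$ special. Then $\dim\cF=2h^0(\Lambda)\ge4$. Every polystable pair is the sum of a pair $(\OO,\phi)$ and a line bundle of degree one. So $\mathbb P^1\times\Pic^1(\Sigma)$ maps onto $\cM$, and $\sL$ pulls back to the product of $\OO(1)$ with a principal polarisation. Hence $h^0(\cM_{\rm red},\sL)\le2$.

We have not determined exactly which of the omitted degrees fail at a given level. In particular, for $2\le N\le r$ and $m\ge2$ we know of no counterexample to (\ref{main}).
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Aha} \textsc{O. Aharony}: Baryons, monopoles and dualities in Chern--Simons-matter theories. \textsl{JHEP} \textbf{02} (2016) 093

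\bibitem{ACGH} \textsc{E. Arbarello, M. Cornalba, P.A. Griffiths {\upshape and} J. Harris}: \textit{Geometry of Algebraic Curves}, Volume I, Springer-Verlag, 1985

\bibitem{Bel} \textsc{P. Belkale}: The strange duality conjecture for generic curves. \textsl{J. Amer. Math. Soc.} \textbf{21} (2008) 235--258

\bibitem{BDW} \textsc{A. Bertram, G. Daskalopoulos {\upshape and} R. Wentworth}: Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians. \textsl{J. Amer. Math. Soc.} \textbf{9} (1996) 529--571

\bibitem{BR} \textsc{I. Biswas {\upshape and} N. Raghavendra}: The determinant bundle on the moduli space of stable triples over a curve. \textsl{Proc. Indian Acad. Sci. (Math. Sci.)} \textbf{112} (2002) 367--382

\bibitem{Bra} \textsc{S.B. Bradlow}: Special metrics and stability for holomorphic bundles with global sections. \textsl{J. Diff. Geom.} \textbf{33} (1991) 169--213

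\bibitem{Del} \textsc{P. Deligne}: Le d\'eterminant de la cohomologie. \textsl{Contemp. Math.} \textbf{67} (1987) 93--177

\bibitem{DP} \textsc{R. Dey {\upshape and} S.K. Paul}: Quillen bundle and geometric prequantization of non-Abelian vortices on a Riemann surface; \texttt{arXiv:1012.4616}

\bibitem{DTT} \textsc{N. Dorey, D. Tong {\upshape and} C. Turner}: A matrix model for non-Abelian quantum Hall states; \texttt{arXiv:1603.09688}

\bibitem{ER} \textsc{D. Eriksson {\upshape and} N.M. Rom\~ao}: K\"ahler quantization of vortex moduli; \texttt{arXiv:1612.08505}

\bibitem{GLS} \textsc{A. Gautam, F. Lin {\upshape and} S. Sinha}: A Borel--Weil--Bott theorem for Quot schemes on $\mathbb P^1$; \texttt{arXiv:2511.03519}

\bibitem{HLe} \textsc{D. Halpern-Leistner}: The derived category of a GIT quotient. \textsl{J. Amer. Math. Soc.} \textbf{28} (2015) 871--912

\bibitem{HS} \textsc{P.-S. Hsin {\upshape and} N. Seiberg}: Level/rank duality and Chern--Simons-matter theories. \textsl{JHEP} \textbf{09} (2016) 095

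\bibitem{HLYZ} \textsc{S. Hu, S. Li, D. Ye {\upshape and} Y. Zhou}: On the Hilbert space of the Chern--Simons matrix model, deformed double current algebra action, and the conformal limit; \texttt{arXiv:2409.12486}

\bibitem{HL} \textsc{D. Huybrechts {\upshape and} M. Lehn}: Framed modules and their moduli. \textsl{Internat. J. Math.} \textbf{6} (1995) 297--324

\bibitem{Jai} \textsc{J.K. Jain}: Incompressible quantum Hall states. \textsl{Phys. Rev. B} \textbf{40} (1989) 8079--8082

\bibitem{KZ} \textsc{S. Klevtsov {\upshape and} D. Zvonkine}: The Chern character of the Laughlin vector bundle in the fractional quantum Hall effect; \texttt{arXiv:2506.20363}

\bibitem{Lan} \textsc{S.G. Langton}: Valuative criteria for families of vector bundles on algebraic varieties. \textsl{Ann. Math.} \textbf{101} (1975) 88--110

\bibitem{LL} \textsc{S.-Y.R. Li {\upshape and} W.-C.W. Li}: Independence numbers of graphs and generators of ideals. \textsl{Combinatorica} \textbf{1} (1981) 55--61

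\bibitem{MN} \textsc{A. Marian {\upshape and} A. Negu\c{t}}: Derived categories of Quot schemes on smooth curves and tautological bundles; \texttt{arXiv:2411.08695}

\bibitem{MO} \textsc{A. Marian {\upshape and} D. Oprea}: The level-rank duality for non-abelian theta functions. \textsl{Invent. Math.} \textbf{168} (2007) 225--247

\bibitem{OS} \textsc{D. Oprea {\upshape and} S. Sinha}: Euler characteristics of tautological bundles over Quot schemes of curves. \textsl{Adv. Math.} \textbf{418} (2023) 108943

\bibitem{Oud} \textsc{R. Oudompheng}: Rank-level duality for conformal blocks of the linear group. \textsl{J. Algebraic Geom.} \textbf{20} (2011) 559--597; numbering as in \texttt{arXiv:0805.1738}

\bibitem{PS} \textsc{C. Peskine {\upshape and} L. Szpiro}: Dimension projective finie et cohomologie locale. \textsl{Publ. Math. IH\'ES} \textbf{42} (1973) 47--119

\bibitem{RTT} \textsc{D. Radi\v{c}evi\'c, D. Tong {\upshape and} C. Turner}: Non-Abelian 3d bosonization and quantum Hall states; \texttt{arXiv:1608.04732}

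\bibitem{TelBWB} \textsc{C. Teleman}: Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve. \textsl{Invent. Math.} \textbf{134} (1998) 1--57

\bibitem{TelQ} \textsc{C. Teleman}: The quantization conjecture revisited. \textsl{Ann. Math.} \textbf{152} (2000) 1--43

\bibitem{TW} \textsc{C. Teleman {\upshape and} C.T. Woodward}: The index formula for the moduli of $G$-bundles on a curve. \textsl{Ann. Math.} \textbf{170} (2009) 495--527

\bibitem{Tha} \textsc{M. Thaddeus}: Stable pairs, linear systems and the Verlinde formula. \textsl{Invent. Math.} \textbf{117} (1994) 317--353

\bibitem{Wal} \textsc{E. Walton}: Vortex counting and the quantum Hall effect; \texttt{arXiv:2107.14190}

\bibitem{Zag} \textsc{D. Zagier}: Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula. \textsl{Israel Math. Conf. Proc.} \textbf{9} (1996) 445--462

\end{thebibliography}

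\end{document}
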